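\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bD}{\mathbb D}
\newcommand{\sh}{{\rm sh}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Axial Anomaly on the Exact Light Front in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The axial anomaly of the Schwinger model is known to be independent of the angle of the quantization surface. We treat the corresponding problem for massless quarks in four dimensions, on a transverse torus, in an arbitrary smooth nonabelian background of finite longitudinal extent. We prove an index theorem on the null plane itself. The chiral charge relative to the trivial light-front vacuum is the net number of eigenvalues of $F^{-1}W^{-1}FW$ that have crossed $-1$, where $W$ is the lightlike Wilson line and $F$ is the phase of the free transverse Dirac operator. The index exists precisely when $-1$ is not an eigenvalue. It equals the spectral flow on all nearby spacelike planes, and once the field has passed it equals the instanton number at every angle.
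\end{abstract}

\maketitle

Light-front quantization \cite{dirac} owes much of its appeal to a vacuum that is fixed by kinematics: a quark mode is filled or empty according to the sign of its longitudinal momentum $k^+$. The axial anomaly \cite{abj} tests this simplicity, because at equal time it is carried by levels that rise out of the Dirac sea \cite{nn}. Ji and Rey \cite{jirey} examined the conflict in the massless Schwinger model with a uniform electric field. Using surfaces that interpolate between equal time and the light front \cite{hornbostel}, they found semiclassically that levels cross at the same rate for every angle. They reached the light front as a limit, with an angle-dependent regulator that has to be removed first, and they left four-dimensional QCD as an open problem.

Parts of that problem are understood. The local anomaly equation has been recovered on the light front by point splitting, in QED and in QCD \cite{split}, and its integral has been related to the gauge field at longitudinal infinity \cite{zh}. Tomaras, Tsamis and Woodard \cite{ttw} verified the anomaly from an exact solution in an abelian electric field depending on $x^+$ alone. Soussa and Woodard \cite{sw} extended this to four dimensions with a constant magnetic field. In such fields pairs are created at $k^+=0$ \cite{ilderton}. For general backgrounds the produced charge is a Fredholm index \cite{ks}. It has been computed for the scattering operator \cite{matsui} and, by B\"ar and Strohmaier, between compact spacelike hypersurfaces \cite{bs}. Their theorem rests on the elliptic Dirac operator of the hypersurface, and a null plane has no such operator. To our knowledge, no index formula has been given for a null plane that cuts through a general gauge field.

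In this Letter we derive such a formula from the exact real-time evolution, with no regulator. We compare the evolved vacuum with the trivial light-front vacuum and find that, up to a compact operator, their difference sits at $k^+\to0$, where it can be computed in closed form [Eq.~(\ref{ess})]. The charge follows as a winding number built from the lightlike Wilson line [Eq.~(\ref{main})]. We then calculate it a second way, from level crossing on spacelike planes, and prove that the two answers agree [Eq.~(\ref{angle})] and reproduce the instanton number at every angle [Eq.~(\ref{inst})].

We use the null coordinates $u=(t+z)/2$ and $v=(t-z)/2$. The surfaces of Ref.~\cite{jirey} at angle $\theta$ are the planes
\begin{equation}
\Gamma_\kappa(\tau):\quad u+\kappa v=\tau,\qquad \kappa=\frac{-\cos\theta}{1+\sin\theta}\in[0,1].
\end{equation}
Equal time is $\kappa=1$ and the light front is $\kappa=0$. The $z$ axis is infinite. The transverse coordinates $x$ lie on a flat torus $T^2$, on which the quarks are antiperiodic. The potential $A_\mu$ is a smooth Hermitian $N\times N$ matrix, $D_\mu=\partial_\mu-iA_\mu$, and we assume only that, for some $R$,
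\begin{equation}
A_\mu=0\quad\text{for }|v|\ge R\text{ and for }u\le-R .
\label{support}
\end{equation}
The field need not be weak or slowly varying. Since nothing is required at large $u$, any field that is pure gauge outside a bounded region can be brought to this form, whatever its instanton number. We keep $\tau$ in a bounded interval. By causality we may then switch $A_\mu$ off at large $u$ and regard it as compactly supported. All constants below are uniform in $\tau$.

A right-handed quark $\psi=(\phi,\chi)$ obeys
\begin{equation}
L\psi\equiv\big(iD_u\phi-\cD^\dagger\chi,\; iD_v\chi-\cD\phi\big)=0,\qquad \cD=-i(D_1+iD_2).
\label{weyl}
\end{equation}
We view $\phi$ and $\chi$ as functions of $(u,v)$ with values in $\fh=L^2(T^2;\mathbb C^N)$, whose inner product is $\langle\cdot,\cdot\rangle$. The free transverse operator is
\begin{equation}
\cD_0=p_1+ip_2=FM,\qquad M=|p|\ge m_0>0,
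\end{equation}
where $F$ is unitary and commutes with $M$. From $F$ and the lightlike Wilson line we form a unitary operator on $\fh$,
\begin{equation}
C(\tau)=F^{-1}W^{-1}FW,\qquad W(\tau,x)={\rm P}\exp\Big[i\int dv\,A_v(\tau,v,x)\Big].
\label{C}
\end{equation}
Expanding $W$ in its rapidly convergent Fourier series shows that $[F,W]$ is compact and $[\log M,W]$ is bounded. Thus $C-1$ is compact. We call $\tau$ \emph{regular} if $-1$ is not an eigenvalue of $C(\tau)$. For regular $\tau$, follow $C(u)$ from $C(-R)=1$ to $C(\tau)$ and return to $1$ along $\exp[r\log C(\tau)]$, $1\ge r\ge0$, with the principal logarithm. Let $w(\tau)$ be the winding number of this loop. It is the net number of eigenvalues of $C(u)$ that have crossed $-1$ counterclockwise for $u\le\tau$.

We first check that no degree of freedom is lost on the light front. Free solutions have the form
\begin{equation}
\binom{\phi}{\chi}=\int\frac{dk}{\sqrt{2\pi}}\;e^{-ikv-iuM^2/k}\binom{1}{\cD_0/k}\hat\phi(k),
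\end{equation}
with $\hat\phi\in\cH=L^2(\mathbb R;\fh)$. On $\cH$ the operators $i\partial_v$ and $i\partial_u$ act as $K_0=k$ and $H_0=M^2/k$. We label an interacting solution by its in-state in $\cH$. Let $\cS$ be the solutions with Schwartz data at fixed $t$. This space is dense and invariant under free translations, so it is a core for $H_0$ and for $K_0+\kappa H_0$. Its amplitudes $\hat\phi$ vanish rapidly, with all derivatives, as $k\to0$, $|k|\to\infty$ or $M\to\infty$. Free solutions in $\cS$ therefore decay rapidly in $v$ on every $\Gamma_\kappa(\tau)$. So do the interacting ones, which equal the in-state for $v\le-R$ and the out-state for $v\ge R$.

For $\psi'\in\cS$ and any smooth $\Psi=(\Phi,X)$ with the same decay, Eq.~(\ref{weyl}) gives
\begin{equation}
\frac{d}{d\tau}(\psi',\Psi)_\Gamma=-i\int_\Gamma dv\,\langle\psi',L\Psi\rangle,\qquad
(\psi',\Psi)_\Gamma\equiv\int_\Gamma dv\,\big[\langle\phi',\Phi\rangle+\kappa\langle\chi',X\rangle\big].
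\label{flux}
\end{equation}
Taking $\Psi\in\cS$ shows that restriction to $\Gamma_\kappa(\tau)$ is an isometry on $\cH$. For $\kappa>0$ it is unitary, by the ordinary Cauchy problem. For $\kappa=0$ the restriction $J_\tau\psi=\phi(\tau,\cdot)$ keeps only the good component, and we must show that it maps onto $L^2(\mathbb R_v;\fh)$. General results of this kind are in Ref.~\cite{goursat}; here a short argument suffices.

Given data supported in $v<-R$, take as in-state the free solution with these data. Then $J_\tau\psi$ equals the data for $v<-R$, and it vanishes elsewhere because the norm is exhausted. Out-states give all data in $v>R$ in the same way. A vector $\phi_*$ orthogonal to the range is thus supported in $|v|\le R$. The source $(\phi_*\delta(u-\tau),0)$ pairs to zero with all of $\cS$, so its retarded and advanced solutions coincide. This common solution lies in both the future and the past of the segment $u=\tau$, $|v|\le R$, hence in the segment itself. It is therefore a finite sum $\sum_{j\le l}(\phi_j,\chi_j)\,\delta^{(j)}(u-\tau)$. At order $\delta^{(l+1)}$ the first component of the equation gives $\phi_l=0$. At order $\delta^{(l)}$ the second gives $D_v\chi_l=0$, and compact support forces $\chi_l=0$. The solution vanishes, and with it $\phi_*$. Thus $J_\tau$ is unitary. The second characteristic surface needed in Ref.~\cite{sw} is not required here, because our field vanishes at large $|v|$.

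Next we construct the vacuum on each plane. Let $\xi$ be a constant vector in the $(u,v)$ plane and put $\Psi=iD_\xi\psi$ in Eq.~(\ref{flux}). Integrating from the past, we see that $iD_\xi$, evaluated on $\Gamma_\kappa(\tau)$, acts on $\cS$ as $\xi^uH_0+\xi^vK_0+V_\xi(\tau)$, where
\begin{equation}
(\psi',V_\xi(\tau)\psi)=\int_{u+\kappa v<\tau}du\,dv\,\langle\psi',[L,D_\xi]\psi\rangle .
\label{V}
\end{equation}
The commutator is a compactly supported Hermitian matrix of field strengths. The norm at fixed $t$ is conserved, so $V_\xi$ is bounded and self-adjoint. For the normal direction $\xi=\partial_v+\kappa\partial_u$ we write
\begin{equation}
G_\kappa(\tau)=G^0_\kappa+V_\xi(\tau),\qquad G^0_\kappa=K_0+\kappa H_0,\qquad P_\kappa(\tau)=\Theta\big(G_\kappa(\tau)\big),
\end{equation}
where $\Theta$ is the indicator function of $[0,\infty)$. For $\kappa>0$, $G_\kappa$ is proportional to the Hamiltonian of an observer at rest on the plane. For $\kappa=0$ it is the kinematical momentum, $G_0=J_\tau^\dagger\, iD_v\,J_\tau$, since the two self-adjoint operators agree on a core of $G_0$. Filling the kernel of $P_0(\tau)$ therefore gives exactly the trivial light-front vacuum. In the past all these projections reduce to $P_{\rm in}=\Theta(K_0)=\Theta(H_0)$.

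The charge of the evolved in-vacuum, as measured on $\Gamma_\kappa(\tau)$, is the relative index \cite{ks,bs}
\begin{equation}
\begin{split}
n_\kappa(\tau)&=\ind\big(P_\kappa(\tau),P_{\rm in}\big),\\
\ind(P,P')&=\dim(\Ran P\cap\Ker P')-\dim(\Ker P\cap\Ran P').
\end{split}
\end{equation}
It counts the particles that are present with certainty, minus the antiparticles; all other excitations come in neutral pairs. We use the following properties \cite{ass}. The pair $(P,P')$ is Fredholm, and we say that its index exists, exactly when $\|P-P'\|_{\rm ess}<1$, where $\|\cdot\|_{\rm ess}$ is the norm modulo compact operators. The index is constant along norm-continuous paths of Fredholm pairs. It is additive over $(P,P')$ and $(P',P'')$ if $P-P'$ is compact.

Our first estimate is that, for every $f$ continuous on $[-\infty,\infty]$,
\begin{equation}
f\big(G_\kappa(\tau)\big)-f\big(G_\kappa^0\big)\quad\text{is compact and norm continuous in }\tau .
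\label{cpt}
\end{equation}
Let $\Omega$ be a bounded region containing the field. For $\kappa>0$ the graph norm of $G^0_\kappa$ controls all first derivatives of $\psi$ in $\Omega$, so $\psi\mapsto\psi|_\Omega$ is compact in that norm. For $\kappa=0$ this fails for $\chi$. However, $[L,D_v]$ has no $\chi\chi$ entry, so it is enough to treat $\phi$.

Suppose $\|\psi\|+\|K_0\psi\|\le1$, and let $(\Phi,X)$ be $\psi$ times a smooth compactly supported cutoff equal to $1$ on $\Omega$. The functions $\Phi$, $X$, $r_1=i\partial_u\Phi-\cD_0^\dagger X$ and $r_2=i\partial_vX-\cD_0\Phi$ are bounded in the spacetime $L^2$ norm. So is $\partial_v\Phi$, because $\|D_v\phi\|=\|G_0\psi\|$ is bounded on each null plane. In Fourier variables $(h,k,p)$ dual to $(u,v,x)$, with $p=p_1+ip_2$, we write
\begin{equation}
\Phi=\begin{cases}(k\Phi)/k, & |k|\ge\Lambda,\\
(kX-r_2)/p, & |k|<\Lambda,\ |p|\ge\Lambda^2,\\
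(\bar pX+r_1)/h, & |k|<\Lambda,\ |p|<\Lambda^2,\ |h|\ge\Lambda^3 .\end{cases}
\end{equation}
Each piece has norm $O(1/\Lambda)$, and the remaining momenta form a bounded set. Hence $\psi\mapsto\phi|_\Omega$ is compact in the graph norm of $K_0$.

In both cases $(G^0_\kappa-i)^{-1}V_\xi(\tau)(G^0_\kappa-i)^{-1}$ is compact. It is norm continuous because the step function in Eq.~(\ref{V}) is strongly continuous and multiplies a compact factor. The resolvent identity now gives Eq.~(\ref{cpt}) for resolvents, and the Stone--Weierstrass theorem gives it for all $f$ vanishing at infinity. It remains to add constants and the function
\begin{equation}
\sigma_Y(\lambda)=\frac2\pi\arctan\frac{\lambda}{Y}=\frac1\pi\int_Y^\infty dy\,\Big[\frac1{\lambda-iy}+\frac1{\lambda+iy}\Big].
\label{atan}
\end{equation}
For this function the claim follows by integration, since the resolvent differences are $O(y^{-2})$.

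We now specialize to the light front and use $J_\tau$ to work on the null plane. We choose the gauge $A_v=0$, leaving the color frame at $v\le-R$ unchanged, and set
\[
K=i\partial_v,\qquad S=\sgn K,\qquad H_{\rm in}=J_\tau H_0J_\tau^\dagger,\qquad S_{\rm in}=\sgn H_{\rm in}.
\]
Let $g_\epsilon=g(K/\epsilon)$, where $0\le g\le1$ is smooth, compactly supported and equal to $1$ near zero. With $f_1=1-g(\cdot/\epsilon)$ and $f_2=f_1\sgn$, we have on $\cH$
\[
(\sgn K_0-\sgn G_0)f_1(G_0)=\sgn K_0\,[f_1(G_0)-f_1(K_0)]+f_2(K_0)-f_2(G_0).
\]
By Eq.~(\ref{cpt}), $(S_{\rm in}-S)(1-g_\epsilon)$ is therefore compact. It is also norm continuous in $\tau$, since $J_\tau$ is a strongly continuous family of unitaries. The whole difficulty lies at $k\to0$.

Modes with small $k$ are long in $v$ and should see the field as a shock wave, as in high-energy scattering \cite{bks}. We make this precise. In our gauge $\cD$ equals $\cD_-=\cD_0$ for $v\le-R$ and $\cD_+=W^{-1}\cD_0W$ for $v\ge R$. Write $\cD_\pm=F_\pm M_\pm$ and let $\cD^\sh=\cD_\pm$ for $\pm v>0$. The difference $a=\cD-\cD^\sh$ is bounded and supported in $|v|\le R$. Define a unitary operator $\cV$, on each half line and each eigenspace of $M_\pm$, and a Hamiltonian by
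\begin{equation}
(\cV\phi)(v)=F_\pm M_\pm^{-1}\phi(M_\pm^{-2}v),\qquad H^\sh=\cV^\dagger K^{-1}\cV,\qquad S^\sh=\sgn H^\sh=\cV^\dagger S\cV .
\end{equation}
For $\phi'$ in the domain of $H^\sh$, define $\chi'$ by $\cD^{\sh\dagger}\chi'=H^\sh\phi'$. On each eigenspace $\chi'(v)=(\cV H^\sh\phi')(M_\pm^2v)$. It follows that $\chi'$ is continuous at $v=0$ and that $i\partial_v\chi'=\cD^\sh\phi'$. Thus $H^\sh$ is the light-front Hamiltonian of the shock wave.

Likewise, on $J_\tau\cS$ the operator $H=J_\tau(H_0+V_{\partial_u})J_\tau^\dagger$ acts as $H\phi=\cD^\dagger\chi$, with $i\partial_v\chi=\cD\phi$. These equations give $\partial_v\|\chi(v)\|^2=2\,{\rm Im}\langle H\phi,\phi\rangle$. The same identity holds for $\chi'$ on each half line and eigenspace. Hence
\begin{equation}
\sup_v\|\chi(v)\|^2\le2\|\phi\|\,\|H\phi\|,\qquad \sup_v\|\chi'(v)\|^2\le2\|\phi'\|\,\|H^\sh\phi'\| .
\label{sup}
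\end{equation}
An integration by parts yields
\begin{equation}
(\phi',H\phi)-(H^\sh\phi',\phi)=\int_{-R}^Rdv\,\big[\langle\phi',a^\dagger\chi\rangle+\langle\chi',a\phi\rangle\big].
\end{equation}
We bound the right side with Eq.~(\ref{sup}) and extend the resulting inequality to the domain of $H$ by closure. We then insert $\phi$ and $\phi'$ obtained by applying $(H_{\rm in}-iy)^{-1}$ and $(H^\sh+iy)^{-1}$ to unit vectors. Since $H-H_{\rm in}$ is bounded, we find
\begin{equation}
\big\|(H_{\rm in}-iy)^{-1}-(H^\sh-iy)^{-1}\big\|=O(|y|^{-3/2}),\qquad |y|\ge1 .
\label{res}
\end{equation}
By Eq.~(\ref{atan}), $\|\sigma_Y(H_{\rm in})-\sigma_Y(H^\sh)\|=O(Y^{-1/2})$ for $Y\ge1$.

To pass from $\sigma_Y$ to the sign function, we show that small $k$ implies large energy. Let $\phi'$ be $(H^\sh+iY)^{-1}$ applied to a unit vector. Then $\|\chi'\|\le1/m_0$, and $\|\chi'(0)\|^2\le2/Y$ by Eq.~(\ref{sup}). With $1_\pm$ the indicator functions of the two half lines,
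\[
\phi'=\sum_\pm\cD_\pm^{-1}\big[K(1_\pm\chi')\mp i\chi'(0)\delta(v)\big].
\]
Therefore $\|g_\epsilon(H^\sh+iY)^{-1}\|=O(\epsilon+\sqrt{\epsilon/Y})$. By Eq.~(\ref{res}), $H_{\rm in}$ obeys the same bound with an added $O(Y^{-3/2})$. Since $|\sgn\lambda-\sigma_Y(\lambda)|\le Y/|\lambda-iY|$, we obtain
\[
\|(S_{\rm in}-S^\sh)g_\epsilon\|=O\big(Y^{-1/2}+\epsilon Y+\sqrt{\epsilon Y}\big).
\]
Choosing $Y=\epsilon^{-1/2}$, we arrive at
\begin{equation}
S_{\rm in}-S=(S^\sh-S)g_\epsilon+\text{compact}+O(\epsilon^{1/4}),
\label{decomp}
\end{equation}
in operator norm, with a compact term that is norm continuous in $\tau$.

To extract the index we need the same decomposition for a family of twisted vacua. Let $Z(v)$ be unitary on $\fh$ and norm continuous on $[-\infty,\infty]$, with $Z(v)-1$ compact, $Z(-\infty)=1$ and $Z(\infty)=Z_\infty$. Put $Z_\sh=1_-+Z_\infty1_+$. On $L^2(\mathbb R)$, the commutator $[z(v),f(K)]$ is compact when $z$ and $f$ are continuous on $[-\infty,\infty]$, and $z(v)f(K)$ is compact when both are bounded and vanish at infinity \cite{cordes}. Both statements extend by norm approximation to $z$ with compact operator values. The first shows that $(Z^\dagger SZ-S)(1-g_\epsilon)$ is compact. Together they show that, modulo compact operators,
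\[
Z_\sh^\dagger SZ_\sh\, g_\epsilon\equiv Z_\sh^\dagger Sg_\epsilon Z\equiv Z^\dagger Sg_\epsilon Z\equiv Z^\dagger SZ\,g_\epsilon .
\]
Equation~(\ref{decomp}) then becomes
\begin{equation}
S_{\rm in}-Z^\dagger SZ=\Delta\, g_\epsilon+\text{compact}+O(\epsilon^{1/4}),\qquad \Delta=\cV^\dagger S\cV-Z_\sh^\dagger SZ_\sh .
\label{decompZ}
\end{equation}
The operator $\Delta$ commutes with dilations of $v$. If a fixed vector is dilated toward $k=0$, it tends weakly to zero while $g_\epsilon$ acts on it more and more nearly as the identity. Hence $\|\Delta g_\epsilon\|_{\rm ess}=\|\Delta\|$ for every $\epsilon$, and the left side of Eq.~(\ref{decompZ}) has essential norm $\|\Delta\|$.

We compute $\|\Delta\|$ by a Mellin transform, as in the theory of Toeplitz operators with discontinuous symbols \cite{toeplitz}. Put $\phi_\pm(\rho)=e^{\rho/2}\phi(\pm e^\rho)$ and Fourier transform in $\rho$, with dual variable $\nu$. Then $\cV$ is multiplication by $F_\pm M_\pm^{2i\nu}$. The kernel of $S$ is $1/[i\pi(v-v')]$. Its diagonal blocks become scalar multipliers and cancel in $\Delta$. Its $(+,-)$ block has kernel $1/[2\pi i\cosh((\rho-\rho')/2)]$ and becomes $-i/\cosh\pi\nu$. The $(-,+)$ block of $\Delta$ is therefore $i(C_\nu-Z_\infty)/\cosh\pi\nu$, where
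\begin{equation}
C_\nu=(FM^{2i\nu})^{-1}\,W^{-1}\,(FM^{2i\nu})\,W,\qquad C_0=C .
\end{equation}
We conclude that
\begin{equation}
\tfrac12\|S_{\rm in}-Z^\dagger SZ\|_{\rm ess}=\sup_\nu\frac{\|C_\nu-Z_\infty\|}{2\cosh\pi\nu}.
\label{essZ}
\end{equation}
Since $[\log M,W]$ is bounded, $C_\nu$ is norm continuous in $\nu$. The supremum is thus less than $1$ if and only if $-1$ is not in the spectrum of $Z_\infty^{-1}C$. The same representation shows that $S^\sh$ is norm continuous in $\tau$. By Eq.~(\ref{decomp}), so is $S_{\rm in}$.

Setting $Z=1$ gives our first result,
\begin{equation}
\big\|P_0(\tau)-P_{\rm in}\big\|_{\rm ess}=\sup_\nu\frac{\big\|\,[\,FM^{2i\nu},W(\tau)\,]\,\big\|}{2\cosh\pi\nu}.
\label{ess}
\end{equation}
\emph{The light-front charge $n_0(\tau)$ exists if and only if $\tau$ is regular.} The right side vanishes only if $W$ commutes with $\cD_0$, that is, if $W$ is holomorphic on the torus and hence constant. In all other cases the difference of the two projections is not even compact. The evolved vacuum then lies outside the light-front Fock space \cite{ss}, although its charge is well defined at regular times.

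To evaluate the charge, let $Z_\tau(v)$ run along the path $C(u)$, $-R\le u\le\tau$, as $v$ runs from $0$ to $1$, and let it be constant outside this interval. Write $P=(1+S)/2$ and $P'=(1+S_{\rm in})/2$. Because $Z_\infty=C(\tau)$, Eq.~(\ref{essZ}) shows that $(Z_\tau^\dagger PZ_\tau,P')$ is a Fredholm pair for \emph{every} $\tau$. Both members are norm continuous and they coincide at $\tau=-R$, so the index is zero.

Now fix a regular $\tau$ and prolong the path along $\exp[r\log C(\tau)]$, with $r$ decreasing from $1$ to $0$. During this deformation $Z_\infty^{-1}C=\exp[(1-r)\log C]$ never has the eigenvalue $-1$, so the index remains zero. At the end $Z$ is a closed loop of winding number $w(\tau)$. For a closed loop, $P-Z^\dagger PZ$ is compact and $\ind(P,Z^\dagger PZ)$ is the winding number, by the Toeplitz index theorem \cite{toeplitz}. The sign is fixed by $Z=(v-i)/(v+i)$ in a single channel. This loop has winding number $1$, and $Z^\dagger$ maps $\Ran P$, the Hardy space of the lower half plane, onto a subspace of codimension $1$. By additivity, $n_0(\tau)=\ind(P,P')=w(\tau)$.

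The left-handed equation is Eq.~(\ref{weyl}) with $\cD$ and $\cD^\dagger$ exchanged. This replaces $C$ by $FW^{-1}F^{-1}W=FC^{-1}F^{-1}$, which has the same regular times and the opposite winding number. For a massless Dirac quark we thus find, \emph{on the null plane itself and at every regular time},
\begin{equation}
n_0(\tau)=w(\tau),\qquad Q=0,\qquad Q_5=2\,w(\tau),
\label{main}
\end{equation}
where $Q$ and $Q_5$ are the sum and the difference of the right- and left-handed charges.

Let us compare this with level crossing at $\kappa>0$. The spectrum of $G_\kappa^0$ has a gap around zero, in which $G_\kappa(\tau)$ has only discrete eigenvalues. Choose $\lambda_0>0$ in the gap so that it is not an eigenvalue during a short interval of $\tau$. By Eq.~(\ref{cpt}), $\Theta(G_\kappa-\lambda_0)$ is norm continuous on that interval and differs from $P_{\rm in}$ by a compact operator. The change of $n_\kappa$ is therefore the change in the number of eigenvalues in $[0,\lambda_0)$. In other words, $n_\kappa(\tau)$ is the spectral flow \cite{phillips} of $G_\kappa$ from $-2R$ to $\tau$.

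Introduce the proper length $\zeta=2\sqrt\kappa\,v$ and choose the gauge in which the potential along the $\zeta$ axis vanishes. By Eq.~(\ref{weyl}), $G_\kappa$ acts on $(\phi,\sqrt\kappa\,\chi)$ as $2\sqrt\kappa\,\bD_\kappa$, where
\begin{equation}
\bD_\kappa=\begin{pmatrix}i\partial_\zeta&\cD^\dagger\\ \cD&-i\partial_\zeta\end{pmatrix}.
\end{equation}
Let $\bD^\sh$ be the same operator with $\cD^\sh$ in place of $\cD$. The Wilson line along the tilted plane differs from $W$ by $O(\kappa)$, together with its transverse derivatives. Thus $\bD_\kappa-\bD^\sh$ is the sum of an $O(\kappa)$ potential and a uniformly bounded potential supported in $|\zeta|\le2\sqrt\kappa R$. Functions in the common domain $H^1$ are bounded in $\zeta$ with values in $\fh$. The difference is therefore $O(\kappa^{1/4})$ as a map from $H^1$ to $L^2$, uniformly along the path. If $\bD^\sh(\tau)$ is invertible and $\kappa$ is small, linear interpolation shows that the two families have the same spectral flow.

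The spectral flow of $\bD^\sh$ can be read from its matching condition, an instance of its relation to the Maslov index \cite{nicolaescu}. For $|\lambda|<m_0$ put $\gamma_\pm=\arcsin(\lambda/M_\pm)$. The solutions of $\bD^\sh\psi=\lambda\psi$ that decay as $\zeta\to\pm\infty$ are proportional to $\exp[-|\zeta|(M_\pm^2-\lambda^2)^{1/2}]$. Their lower component is $\pm iF_\pm e^{\mp i\gamma_\pm}\phi$. Continuity at $\zeta=0$ requires
\begin{equation}
\widehat C(\tau,\lambda)\,\phi(0)=-\phi(0),\qquad \widehat C(\tau,\lambda)=e^{-i\gamma_-}\,C(\tau)\,e^{-i\gamma_+}.
\end{equation}
In particular, $\bD^\sh(\tau)$ is invertible exactly at regular times. The operator $\widehat C-1$ is compact. Since $d\gamma_\pm/d\lambda>0$, the eigenvalues of $\widehat C$ move strictly clockwise as $\lambda$ increases.

Consider a rectangle $[\tau_1,\tau_2]\times[0,\lambda_0]$ with no eigenvalue of $\bD^\sh$ on its upper side. The total flow of $\widehat C$ through $-1$ around its boundary vanishes. The two vertical sides count the eigenvalues of $\bD^\sh$ in $[0,\lambda_0)$, with opposite signs. The flow of $C$ along the lower side is thus the increase in this count. Adding up rectangles, we find that the spectral flow of $\bD^\sh$ is $w(\tau)$. Hence \emph{for every regular $\tau$ there is a $\kappa_0>0$ such that}
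\begin{equation}
n_\kappa(\tau)=w(\tau)\qquad\text{for }0\le\kappa<\kappa_0 .
\label{angle}
\end{equation}
The charge does not jump at the light front. Equality for all $\kappa$ cannot hold in general while the field is on, since a finite tilt can move an instanton from the future of the plane into its past.

The restriction disappears when the field strength vanishes near the plane. We define the color fields by $[D_t,D_j]=iE_j$ and $[D_j,D_k]=-i\epsilon_{jkl}B_l$. On a three-torus, the spectral flow of the right-handed Hamiltonian between gauge-equivalent potentials is $(4\pi^2)^{-1}\int d^4x\,{\rm tr}\,{\bf E}\cdot{\bf B}$ \cite{aps}. To apply this for $\kappa>0$, return to the gauge of Eq.~(\ref{support}) and close the $\zeta$ axis into a long circle. Eigenfunctions with $|\lambda|\le m_0/2$ decay exponentially outside the field, on the line and on the circle alike. Cutting them off far from the field matches the two sets of small eigenvalues, with multiplicity and with errors that vanish uniformly as the circle grows. The spectral flow is therefore unchanged. The final potential is flat, with trivial transverse holonomy. Its constant holonomy along the circle can be removed through flat potentials, which contribute neither zero modes nor ${\bf E}\cdot{\bf B}$. So the theorem applies.

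For $\kappa=0$, the vanishing of the field strength near the plane makes $W$ independent of $x$. Then $C=1$, and Eq.~(\ref{angle}) reduces this case to small $\kappa>0$. We conclude that, \emph{whenever the field strength vanishes near $\Gamma_\kappa(\tau)$},
\begin{equation}
Q_5=2\,n_\kappa(\tau)=\frac1{2\pi^2}\int_{u+\kappa v<\tau}d^4x\;{\rm tr}\,{\bf E}\cdot{\bf B},\qquad 0\le\kappa\le1 .
\label{inst}
\end{equation}

A solvable example shows how the two-dimensional picture is embedded in Eq.~(\ref{main}). Let $\Pi(x)$ be a smooth color projection of Chern number $q$. Take $A_v=\vartheta(u)b(v)\Pi(x)$ with $\int b\,dv=1$, and let the other components vanish. Then $W=e^{i\vartheta\Pi}$ and $C=e^{-i\vartheta\Pi'}e^{i\vartheta\Pi}$, where $\Pi'=F^{-1}\Pi F$. Since $\Pi-\Pi'$ is compact, $\fh$ splits into common eigenspaces of the two projections and two-dimensional blocks in which their ranges meet at an angle $0<\alpha<\pi/2$. On such a block $\det C=1$ and ${\rm tr}\,C=2-4\sin^2(\vartheta/2)\sin^2\alpha>-2$, so no crossing occurs. On the common eigenspaces $C$ equals $1$ or $e^{\pm i\vartheta}$. The multiplicities of $e^{i\vartheta}$ and $e^{-i\vartheta}$ differ by the index of $\Pi F\Pi$ on $\Ran\Pi$, which is $q$ by the Riemann--Roch theorem. Hence
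\begin{equation}
n_0(\tau)=q\,\Big\lfloor\frac{\vartheta(\tau)}{2\pi}+\frac12\Big\rfloor,\qquad \vartheta(\tau)\notin\pi+2\pi\mathbb Z .
\end{equation}
The charge jumps when the Wilson phase passes an odd multiple of $\pi$, as it does for the half-integer levels of Ref.~\cite{jirey}, now with the degeneracy $q$ of a lowest Landau level.

In summary, we have shown that the level-crossing picture of the axial anomaly holds on the exact light front in four dimensions, for every smooth nonabelian background obeying Eq.~(\ref{support}). The longitudinal momentum has no discrete levels that could cross zero. The crossing takes place instead in the transverse operator $F^{-1}W^{-1}FW$, which governs the scale-invariant region $k^+\to0$. Its winding number is the light-front charge, agrees with the spectral flow on nearby spacelike planes, and equals the instanton number after the field has passed. The gauge field has been external throughout, so we have not addressed its back reaction or the mass generation also discussed in Ref.~\cite{jirey}. The proof uses the transverse gap $m_0$ and an infinite longitudinal axis. Removing the gap, and treating the compact null circle of discretized light-cone quantization, remain open.

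\end{document}
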